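\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\per}{\mathrm{per}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\item@sub}{}
\newcommand{\parn}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the resolvent estimates\\[0.2cm]
in homogenization of higher-order elliptic operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip\noindent
{\em Abstract.} {\small
Let $A^\e$ be an elliptic operator of order $2m$ in divergence form on $\rd$, with bounded measurable $\e$-periodic coefficients. It may be non-symmetric and contain lower-order terms. Pastukhova proved that $(A^\e+\la)^{-1}$ is approximated with error $O(\e)$ by the homogenized resolvent in the $(L^2\to L^2)$-norm and, after a corrector is added, in the $(L^2\to H^m)$-norm. We give a short self-contained proof of both estimates. The cell equation shows that the leading part of the discrepancy is bounded in $H^{1-m}$, and the definition of the homogenized coefficients shows that its Steklov average is $O(\e)$ in $H^{-m}$. These two facts force the discrepancy itself to be $O(\e)$ in $H^{-m}$. No flux potentials, shifted problems or Floquet--Bloch decomposition are needed.}

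\section{Introduction}

The qualitative homogenization of elliptic operators of arbitrary even order belongs to the theory of $G$-convergence \cite{ZKOK}. Error estimates in operator norms came much later. For second-order operators they were obtained by Birman and Suslina \cite{BS} with a spectral method, by Zhikov and Pastukhova \cite{Z,ZP} with shifts and Steklov averaging, and by Griso \cite{G} with unfolding. The spectral method was extended to self-adjoint operators of order $2m$ in \cite{V,KS}; see \cite{SS} for more accurate approximations.

Pastukhova \cite{P} proved the estimates for non-symmetric operators of order $2m$ with all lower-order terms. Her proof represents the oscillating part of the flux by periodic potentials: skew-symmetric ones in the top order, vector ones in the lower orders. It then integrates the error over a family of problems with shifted coefficients. The shortest proof known to us is the later one in \cite[Sections 2--4]{P22}, written for systems without lower-order terms. It replaces the shifted family by Steklov averaging, but keeps the skew-symmetric potentials and takes the ellipticity of the homogenized operator from \cite{P}. Potentials are also used in \cite{NSX}, and in the recent abstract approach \cite{DGJ} to first- and second-order problems.

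We prove the theorem of \cite{P} without potentials. Let $u$ be the homogenized solution, let $v^\e$ be the first approximation, and let $S^\e$ be the Steklov average. Up to an error $O(\e)$, the distribution $A^\e v^\e$ equals an explicit distribution $F$, and we write
\begin{equation}\label{split}
F-\hat Au=(S^\e F-\hat Au)+(I-S^\e)F .
\end{equation}
The first term is small because $S^\e$ replaces a periodic factor by its mean. The second is small because the cell equation makes $F$ one derivative smoother than it appears to be. The same bound also yields the ellipticity of $\hat A$.

The ansatz, the inequalities for $S^\e$ and the lemma on coercivity in the cell are known \cite{ZP,P}; we include their proofs. Our contribution is the treatment of the discrepancy through \eqref{split}. Its closest antecedent is Senik's resolvent identity for second-order operators \cite{Se}. This and other related ideas are discussed in Section~\ref{sec:rem}.

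\section{Main results}

\parn{2.1} Functions are real-valued and $m\ge1$. We write $\|\cdot\|$ for the norm of $L^2=L^2(\rd)$, and $(\cdot,\cdot)$ for its inner product and for the duality that extends it. For $s\in\mathbb Z$ the space $H^s=H^s(\rd)$ has the norm $\|(1-\Delta)^{s/2}u\|$. The periodicity cell is $Y=[-\frac12,\frac12)^d$. For a 1-periodic function $b$ we put
\[
b^\e(x)=b(x/\e),\qquad \mean{b}=\int_Yb\,dy,\qquad \|b\|_Y=\mean{b^2}^{1/2}.
\]
Throughout, $0<\e\le1$, and sums over multi-indices run over all lengths $\le m$ unless stated otherwise.

Let $a_{\al\be}$, $|\al|,|\be|\le m$, be measurable 1-periodic functions. We assume that they form an \emph{elliptic} matrix, meaning that $\|a_{\al\be}\|_{L^\infty}\le\la_1$ and, with some $\la_0>0$,
\begin{equation}\label{ell}
\sum_{|\al|=|\be|=m}(a_{\al\be}D^\be v,D^\al v)\ge\la_0\sum_{|\al|=m}\|D^\al v\|^2,
\qquad v\in C_0^\infty(\rd).
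\end{equation}
By scaling and density, \eqref{ell} holds with $a^\e_{\al\be}$ in place of $a_{\al\be}$ for all $v\in H^m$. The constants $C,\kappa,\Lambda$ below depend only on $d,m,\la_0,\la_1$.

The operator under study is
\[
A^\e=\sum_{\al,\be}(-1)^{|\al|}D^\al a^\e_{\al\be}D^\be:\ H^m\to H^{-m}.
\]
Its lower-order terms contribute at most $C\|v\|_{H^m}\|v\|_{H^{m-1}}$ to $(A^\e v,v)$, and $\|v\|_{H^{m-1}}\le\delta\|v\|_{H^m}+C_\delta\|v\|$ for every $\delta>0$. Hence there is $\Lambda>0$ for which $A^\e+\Lambda$ is coercive on $H^m$ uniformly in $\e$. Fix any such $\Lambda$. Then, with some $\kappa>0$,
\begin{equation}\label{coer}
((A^\e+\la)v,v)\ge\kappa\bigl(\|v\|_{H^m}^2+\la\|v\|^2\bigr),\qquad v\in H^m,\quad \la\ge\Lambda .
\end{equation}
By the Lax--Milgram theorem $A^\e+\la:H^m\to H^{-m}$ is invertible. If $(A^\e+\la)z=R+\la g$ with $R\in H^{-m}$ and $g\in L^2$, then testing with $z$ gives
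\begin{equation}\label{energy}
\|z\|_{H^m}+\la^{1/2}\|z\|\le C\bigl(\|R\|_{H^{-m}}+\la^{1/2}\|g\|\bigr).
\end{equation}

\parn{2.2} The cell functions $N_\ga$ and the constants $\hat a_{\al\be}$ are those of \cite{P}; they are defined in \eqref{cell} and \eqref{hom} below. Set
\[
\hat A=\sum_{\al,\be}(-1)^{|\al|}\hat a_{\al\be}D^\al D^\be,\qquad
S^\e h(x)=\int_Yh(x+\e\omega)\,d\omega,\qquad
K^\e u=\e^m\sum_\ga N_\ga^\e\,S^\e D^\ga u .
\]

\begin{theorem}[Pastukhova \cite{P}]\label{main}
The matrix $\{\hat a_{\al\be}\}$ satisfies \eqref{ell}. For all $\la\ge\Lambda$ the operator $\hat A+\la:H^m\to H^{-m}$ is invertible, and
\begin{align}
\|(A^\e+\la)^{-1}-(\hat A+\la)^{-1}\|_{L^2\to L^2}&\le C\e,\label{L2}\\
\|(A^\e+\la)^{-1}-(\hat A+\la)^{-1}-\mathcal K^\e\|_{L^2\to H^m}&\le C\e,\label{Hm}
\end{align}
where $\mathcal K^\e=K^\e(\hat A+\la)^{-1}$. The constant $C$ does not depend on $\e$ or $\la$.
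\end{theorem}

Sections 3 and 4 contain the definitions and standard facts that we need. The proof itself is in Sections 5 and 6.

\section{Cell problems}

\parn{3.1} Ellipticity passes from $\rd$ to the cell.

\begin{lemma}\label{lem:cell}
For every $\psi\in H^m_\per(Y)$,
\[
\sum_{|\al|=|\be|=m}\mean{a_{\al\be}D^\be\psi\,D^\al\psi}\ge\la_0\sum_{|\al|=m}\mean{|D^\al\psi|^2}.
\]
\end{lemma}

\begin{proof}
We may take $\psi$ smooth. Let $b$ be the left integrand minus the right one, and fix $\vp\in C_0^\infty(\rd)$ with $\|\vp\|=1$. For $|\al|=m$ we have $D^\al(\e^m\psi^\e\vp)=(D^\al\psi)^\e\vp+O(\e)$ in $L^2$. So the scaled form of \eqref{ell}, applied to $\e^m\psi^\e\vp$, gives $\liminf_{\e\to0}\int b^\e\vp^2\,dx\ge0$. This limit equals $\mean b$, since $b$ is bounded and periodic.
\end{proof}

By Lemma~\ref{lem:cell} and the Poincar\'e inequality, the Lax--Milgram theorem applies on the functions in $H^m_\per(Y)$ with zero mean. For each $|\ga|\le m$ it gives a unique such function $N_\ga$ for which
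\begin{equation}\label{cell}
\sum_{|\al|=m}\mean{\tilde a_{\al\ga}D^\al\psi}=0\quad\forall\psi\in H^m_\per(Y),
\qquad\text{where}\quad
\tilde a_{\al\ga}=a_{\al\ga}+\sum_{|\be|=m}a_{\al\be}D^\be N_\ga .
\end{equation}
We use this formula for $\tilde a_{\al\ga}$ for all $|\al|,|\ga|\le m$. We have $\|N_\ga\|_{H^m(Y)}\le C$, and therefore $\|\tilde a_{\al\ga}\|_Y\le C$.

\parn{3.2} The homogenized coefficients are
\begin{equation}\label{hom}
\hat a_{\al\ga}=\mean{\tilde a_{\al\ga}},\qquad |\al|,|\ga|\le m ,
\end{equation}
so $|\hat a_{\al\ga}|\le C$. Taking $\psi(y)=\sum_{k\in\mathbb Z^d}\phi(\e(y+k))$ in \eqref{cell}, we obtain the cell equation on the whole space:
\begin{equation}\label{sol}
\sum_{|\al|=m}\int_{\rd}\tilde a^\e_{\al\ga}D^\al\phi\,dx=0,\qquad \phi\in C_0^\infty(\rd).
\end{equation}

\section{On Steklov averaging}

Since $S^\e$ is convolution with a probability density, it commutes with derivatives and with powers of $1-\Delta$, and it is a contraction in every $H^s$.

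\begin{lemma}\label{lem:S}
For $b\in L^2_\per(Y)$ and $s\in\mathbb Z$,
\begin{align}
\|b^\e S^\e h\|&\le\|b\|_Y\|h\|, && h\in L^2,\label{S1}\\
\|S^\e(b^\e h)-\mean b\,h\|&\le \e\sqrt d\,\|b\|_Y\|\nabla h\|, && h\in H^1,\label{S2}\\
\|S^\e F-F\|_{H^s}&\le \e\sqrt d\,\|F\|_{H^{s+1}}, && F\in H^{s+1}.\label{S3}
\end{align}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and a change of variable,
\[
\|b^\e S^\e h\|^2\le\int_{\rd}|h(x)|^2\int_Y|b(x/\e-\omega)|^2\,d\omega\,dx=\|b\|_Y^2\|h\|^2 .
\]
Next, by periodicity,
\[
S^\e(b^\e h)(x)-\mean b\,h(x)=\int_Yb(x/\e+\omega)\,\bigl[h(x+\e\omega)-h(x)\bigr]\,d\omega .
\]
Apply the Cauchy--Schwarz inequality in $\omega$, integrate the square in $x$, and use the bound $\|h(\cdot+\e\omega)-h\|\le\e|\omega|\,\|\nabla h\|$. This proves \eqref{S2}. Finally, \eqref{S3} is \eqref{S2} with $b=1$ and $h=(1-\Delta)^{s/2}F$.
\end{proof}

\section{Discrepancy of the first approximation}

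In the next lemma $u$ need not solve any equation, and $\hat A$ is not yet known to be elliptic.

\begin{lemma}\label{key}
Let $u\in H^{2m}$ and $v^\e=u+K^\e u$. Then
\begin{gather}
\|K^\e u\|\le C\e^m\|u\|_{H^m},\qquad \|v^\e\|_{H^m}\le C\|u\|_{H^{2m}},\label{K}\\
\|A^\e v^\e-\hat Au\|_{H^{-m}}\le C\e\|u\|_{H^{2m}}.\label{disc}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{K} follows from \eqref{S1}. For the other two bounds we may assume, by linearity and density, that $u\in C_0^\infty(\rd)$ and $\|u\|_{H^{2m}}=1$. We write $O(\e)$ for a term whose norm in the indicated space is at most $C\e$.

Put $h_\ga=S^\e D^\ga u\in C_0^\infty(\rd)$. By \eqref{S1} and \eqref{S3}, for $|\mu|,|\ga|\le m$ and $b\in L^2_\per(Y)$,
\begin{equation}\label{h}
\|b^\e D^\mu h_\ga\|\le \|b\|_Y,\qquad \|h_\ga-D^\ga u\|\le C\e .
\end{equation}

\smallskip
$1^\circ$ \emph{The leading part of $A^\e v^\e$.} For $|\be|\le m$, the Leibniz rule gives
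\[
D^\be(\e^mN_\ga^\e h_\ga)=\sum_{\nu\le\be}\binom\be\nu\e^{m-|\nu|}(D^\nu N_\ga)^\e D^{\be-\nu}h_\ga .
\]
By \eqref{h}, every term with $|\nu|<m$ is $O(\e)$ in $L^2$. Hence, in $L^2$,
\begin{equation}\label{Dv}
D^\be v^\e=
\begin{cases}
h_\be+O(\e), & |\be|<m,\\[2pt]
h_\be+\sum_\ga(D^\be N_\ga)^\e h_\ga+O(\e), & |\be|=m .
\end{cases}
\end{equation}
This proves the second bound in \eqref{K}. Multiplying by the bounded functions $a^\e_{\al\be}$ and summing over $\be$, we get $\sum_\be a^\e_{\al\be}D^\be v^\e=\sum_\ga\tilde a^\e_{\al\ga}h_\ga+O(\e)$ in $L^2$. Thus
\[
A^\e v^\e=F+O(\e)\ \text{ in }H^{-m},\qquad
F=\sum_{\al,\ga}(-1)^{|\al|}D^\al(\tilde a^\e_{\al\ga}h_\ga).
\]

\smallskip
$2^\circ$ \emph{The average of $F$ is close to $\hat Au$.} By \eqref{S2}, \eqref{hom} and \eqref{h},
\[
S^\e(\tilde a^\e_{\al\ga}h_\ga)=\hat a_{\al\ga}h_\ga+O(\e)=\hat a_{\al\ga}D^\ga u+O(\e)\quad\text{in }L^2 .
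\]
Since $S^\e$ commutes with $D^\al$, it follows that $S^\e F=\hat Au+O(\e)$ in $H^{-m}$.

\smallskip
$3^\circ$ \emph{$F$ is close to its average.} For $\vp\in C_0^\infty(\rd)$ we have $(F,\vp)=\sum_{\al,\ga}(\tilde a^\e_{\al\ga}h_\ga,D^\al\vp)$. The identity \eqref{sol} with $\phi=h_\ga\vp$, expanded by the Leibniz rule, reads
\[
\sum_{|\al|=m}(\tilde a^\e_{\al\ga}h_\ga,D^\al\vp)
=-\sum_{|\al|=m}\ \sum_{\nu\le\al,\ \nu\ne\al}\binom\al\nu
\bigl(\tilde a^\e_{\al\ga}D^{\al-\nu}h_\ga,\,D^\nu\vp\bigr).
\]
It removes all derivatives of $\vp$ of order $m$ from $(F,\vp)$. So \eqref{h} gives $|(F,\vp)|\le C\|\vp\|_{H^{m-1}}$, that is, $\|F\|_{H^{1-m}}\le C$. By \eqref{S3} with $s=-m$, we get $F=S^\e F+O(\e)$ in $H^{-m}$.

\smallskip
Together, $1^\circ$--$3^\circ$ give \eqref{disc}.
\end{proof}

\section{Resolvent estimates and their corollaries}

We now prove Theorem~\ref{main}.

\parn{6.1} \emph{The homogenized equation.} Fix $u\in C_0^\infty(\rd)$ and let $\e\to0$. By \eqref{K}, $v^\e\to u$ strongly in $L^2$ and weakly in $H^m$. By \eqref{disc}, $A^\e v^\e\to\hat Au$ strongly in $H^{-m}$. Therefore $(A^\e v^\e,v^\e)\to(\hat Au,u)$.

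Put $v=v^\e$ in \eqref{coer} and pass to the limit. By weak lower semicontinuity of the norm, and then by density, $\hat A$ satisfies \eqref{coer} with the same $\kappa$ and $\Lambda$. In particular $\hat A+\la$ is invertible and obeys \eqref{energy}. Deleting the lower-order coefficients of $A^\e$ deletes those of $\hat A$ and leaves its principal coefficients unchanged. The same passage to the limit for this truncated operator therefore gives \eqref{ell} for $\{\hat a_{\al\be}\}$.

Now let $f\in L^2$, $\la\ge\Lambda$ and $u=(\hat A+\la)^{-1}f$. The operator $J=(1-\Delta)^{m/2}$ commutes with $\hat A$, so $u=J^{-1}(\hat A+\la)^{-1}Jf$. Since $\|Jf\|_{H^{-m}}=\|f\|$, estimate \eqref{energy} for $\hat A$ yields
\begin{equation}\label{reg}
\|u\|_{H^{2m}}+\la^{1/2}\|u\|_{H^m}\le C\|f\| .
\end{equation}

\parn{6.2} \emph{The error.} Keep this $u$, and let $u^\e=(A^\e+\la)^{-1}f$ and $v^\e=u+K^\e u$. Then
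\[
(A^\e+\la)(v^\e-u^\e)=(A^\e v^\e-\hat Au)+\la K^\e u .
\]
By \eqref{energy}, Lemma~\ref{key} and \eqref{reg},
\[
\|v^\e-u^\e\|_{H^m}\le C\bigl(\e\|u\|_{H^{2m}}+\e^m\la^{1/2}\|u\|_{H^m}\bigr)\le C\e\|f\| .
\]
This is \eqref{Hm}. Since $\|v^\e-u\|\le C\e^m\|f\|$ by \eqref{K}, estimate \eqref{L2} follows. The theorem is proved. \qed

\parn{6.3} Two estimates without a corrector come at no extra cost. The second is also in \cite{P}.

\begin{corollary}
With $u^\e$ and $u$ as above,
\[
\|u^\e-u\|_{H^{m-1}}\le C\e\|f\|,\qquad \|S^\e u^\e-u\|_{H^m}\le C\e\|f\| .
\]
\end{corollary}

\begin{proof}
By \eqref{Hm} we may replace $u^\e$ by $v^\e$. By \eqref{reg} it then suffices to bound both norms by $C\e\|u\|_{H^{2m}}$ for $u\in C_0^\infty(\rd)$. The first bound follows from \eqref{Dv} and \eqref{h}. For the second, apply $S^\e$ to \eqref{Dv} and use \eqref{S2}, \eqref{S3} and \eqref{h}, noting that $\mean{D^\be N_\ga}=0$.
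\end{proof}

\section{Some remarks}\label{sec:rem}

\noindent\textbf{1.} The two potential lemmas of \cite[Section 4]{P}, and the calculations that use them, are replaced here by the single Leibniz identity in step $3^\circ$. That step differentiates $h_\ga$ at most $m$ times, which is exactly what $u\in H^{2m}$ allows. The gain of $\e$ then comes from \eqref{S3} and requires no further derivative of $u$. The lower-order terms need no separate construction, because they lie in $H^{1-m}$ from the start. The separate two-scale computation of the ellipticity of $\hat A$ in \cite[Section 3]{P} is replaced by a passage to the limit in \eqref{disc}.

\medskip\noindent\textbf{2.} Several ideas above have earlier sources. Inequality \eqref{S1} is from \cite{ZP}, and \eqref{S2} is, up to \eqref{S3}, the dual form of an estimate proved there for periodic factors with zero mean. The proof of Lemma~\ref{lem:cell} is the usual one and appears in \cite{P}. Testing a solenoidal field against a product, and then using the extra derivative gained, is the mechanism of the div--curl lemma of Murat and Tartar \cite{M}. Steps $2^\circ$ and $3^\circ$ can be read as a quantitative form of that mechanism, with \eqref{S3} in place of Rellich's theorem.

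For $m=1$ it was already known that flux potentials can be avoided. The two-scale expansion argument in \cite[Chapter 1]{AKM} uses a negative norm of the flux instead. Senik \cite{Se} treats non-self-adjoint locally periodic operators by a resolvent identity built from translations and Steklov averaging; as we understand it, that argument also uses the cell equation directly. We have not found the splitting \eqref{split}, combined with the $H^{1-m}$ bound, in the literature on operators of order $2m$.

\medskip\noindent\textbf{3.} The proof does not use that the coefficients are real or scalar. For systems with complex matrix coefficients, one takes real parts in \eqref{ell}, \eqref{coer} and Lemma~\ref{lem:cell}, lets $N_\ga$ be matrix-valued, and applies \eqref{sol} entry by entry. The constants then depend also on the size of the system.

\end{document}
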